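\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[A short proof of global regularity for an aurora model]{A short proof of global regularity \\ for a system modeling \\ aurora type phenomena in the 2-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

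\begin{document}

\begin{abstract}
Frid, Marroquin and Nariyoshi showed that the two-dimensional compressible MHD equations, coupled with a nonlinear Schr\"odinger equation posed in Lagrangian coordinates, have global smooth periodic solutions for large data when the bulk viscosity is $b\rho^\beta$ with $\beta>4/3$. We give a short self-contained proof, which works for every $\beta>1$. The density is bounded by means of energy inequalities and the Cauchy--Pompeiu formula. No higher integrability of the density, no Riesz commutators and no Hardy spaces are needed. Local existence and all the Sobolev bounds come from one parabolic estimate in Lagrangian coordinates.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{align}
&\rho_t+\Div(\rho\uu)=0,\label{rho}\\
&(\rho\uu)_t+\Div(\rho\uu\otimes\uu)+\nabla P=\HH\cdot\nabla\HH-\tfrac12\nabla|\HH|^2+\nabla f+\Div\mathbb S,\label{mom}\\
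&\HH_t+\uu\cdot\nabla\HH-\HH\cdot\nabla\uu+\HH\Div\uu=\nu\Delta\HH,\qquad\Div\HH=0,\label{mag}\\
&i\psi_t+\Delta_\y\psi=|\psi|^2\psi+\alpha g(v)h'(|\psi|^2)\psi\label{nls}
\end{align}
on the torus $\Omega=\mathbb R^2/\mathbb Z^2$. It couples the equations of compressible magnetohydrodynamics (MHD), which govern long waves, to a nonlinear Schr\"odinger equation for a short wave carried by the fluid. Our purpose is to give a short proof that its smooth solutions exist for all time, whatever the size of the data.

The density $\rho$, the velocity $\uu$ and the magnetic field $\HH$ are functions of the Eulerian variables $(t,\x)$, and $\mathbb S=\lambda(\Div\uu)I+\mu(\nabla\uu+\nabla\uu^\top)$. The complex wave function $\psi$ depends on the Lagrangian variables $(t,\y)$, defined by $\x=\Phi(t,\y)$, where
\[
\Phi_t=\uu(t,\Phi),\qquad\Phi(0,\y)=\y.
\]
Let $\Y(t,\x)=(t,\y(t,\x))$ be the inverse change of variables and $J_\y=\det\nabla_\x\y$. The two parts of the system interact through
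\[
v=\frac1{\rho(t,\Phi)}\qquad\text{and}\qquad f=\alpha g'(1/\rho)\,h(|\psi\circ\Y|^2)\,\frac{J_\y}{\rho}.
\]

Couplings of this type go back to Dias and Frid \cite{DF}, who built on Benney's theory \cite{Be}. Small solutions in three dimensions were constructed in \cite{FPZ,FJP}. Large smooth solutions of \eqref{rho}--\eqref{nls} were obtained by Frid, Marroquin and Nariyoshi \cite{FMN}, using the viscosity law of Va\u\i gant and Kazhikhov \cite{VK}. Accordingly, we take $\mu,\nu,\alpha,a,b$ to be positive constants and
\begin{equation}\label{laws}
\lambda=b\rho^\beta,\qquad P=a\rho^\gamma,\qquad\beta>1,\quad\gamma>1.
\end{equation}
The functions $g,h:[0,\infty)\to[0,\infty)$ are smooth and satisfy
\begin{equation}\label{gh}
g(0)=h(0)=0,\qquad\operatorname{supp}g'\Subset(0,\infty),\qquad\operatorname{supp}h'\Subset[0,\infty).
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{laws} and \eqref{gh}. Let $m\ge3$ be an integer and let $\rho_0,\uu_0,\HH_0,\psi_0\in H^m(\Omega)$, with $\Div\HH_0=0$ and $0<m_0\le\rho_0\le M_0$. Then \eqref{rho}--\eqref{nls} has a unique global solution with these initial data such that, for every $T>0$,
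\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];H^m)\cap C^1([0,T];H^{m-1}),\\
\uu,\HH\in L^2(0,T;H^{m+1})\cap H^1(0,T;H^{m-1}),\\
\psi\in C([0,T];H^m)\cap C^1([0,T];H^{m-2}).
\end{cases}
\end{equation}
On $[0,T]\times\Omega$ one has
\begin{equation}\label{novac}
M^{-1}\le\rho\le M,
\end{equation}
where $M$ depends only on $T$, $m_0$, $M_0$, $\|\uu_0\|_{H^1}$, $\|\HH_0\|_{H^1}$ and $\|\psi_0\|_{H^2}$. For $n=2$ and for $n=m$,
\begin{equation}\label{sob}
\sup_{0\le t\le T}\|(\rho,\uu,\HH,\psi)(t)\|_{H^n}\le C_n,
\end{equation}
where $C_n$ depends only on $T$, $m_0$, $M_0$ and the $H^n$ norms of the data.
\end{theorem}

Norms of $\psi$ are taken in the variable $\y$, and all constants may depend on the fixed coefficients of the system. For $\beta>4/3$ this is the main theorem of \cite{FMN}. The condition $\Div\HH_0=0$, which is forced by \eqref{mag}, is implicit there.

The main difficulty is the upper bound for the density. The proof in \cite{FMN} relies on Mei's estimates for the MHD equations \cite{Mei}, which descend from \cite{VK,P,JWX,HL}. It passes through $L^p$ bounds for $\rho$, an estimate of the momentum, and $L^\infty$ bounds for commutators of Riesz transforms. For the Navier--Stokes equations, Fan, Jiang, Li and L\"u \cite{FJLL,FJLL2} have recently reached every $\beta>1$, and the endpoint $\beta=1$ is treated in \cite{FHL,LLY}. See also \cite{LLS} for recent work on MHD.

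The paper \cite{FJLL} is the closest to ours. Let $R$ be the maximum of the density, $F$ the effective viscous flux and $\dot\uu$ the material acceleration. The idea that a bound for $\nabla\dot\uu$ which is polynomial in $R$ costs only a logarithm in $\|F\|_{L^\infty}$ is found in \cite{FJLL}, and we use it. That paper also allows vacuum and obtains bounds uniform in time, which we do not attempt. Its proof needs moments of the density, obtained from the Coifman--Rochberg--Weiss theorem and Trudinger's inequality. It also needs a pressure dissipation estimate, Hardy--BMO duality for the Jacobian, and interpolation with exponents depending on $R$. The proofs in \cite{FHL,LLY} likewise begin with density moments and commutators. We avoid all these tools by arguing in three steps.
\begin{enumerate}
\item Hoff's two estimates \cite{H}, carried out with no attention to powers of $R$, give $\int_0^T\|\nabla\dot\uu\|_{L^2}^{2/3}\,dt\le CR^K$ for some $K$.
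\item The Cauchy--Pompeiu formula then bounds the flux and the vorticity pointwise by $C\sqrt{R\log R}\,\|\sqrt\rho\,\dot\uu\|_{L^2}$, up to harmless terms. This single inequality is used twice: to sharpen Hoff's first estimate, and in the equation for the density along a particle path.
\item The pressure is not estimated beyond the energy inequality. This costs $R^{1+\gamma-\beta}\log R$ per unit time, which is less than the damping $R^\gamma$ that the pressure itself supplies.
\end{enumerate}
The rest of the proof is shortened by writing the whole system in Lagrangian coordinates, where the coupling terms are local.

Several other ingredients are borrowed. The logarithmic form of Hoff's first estimate comes from \cite{P,HL}, and its magnetic correction term from \cite{Mei}. Fractional powers in time as in step (1) are a device of Foias, Guillop\'e and Temam \cite{FGT}. Pressure damping is used in \cite{HL,FJLL,LLY}, and \cite{LLY} also adds a power of the density level to the first order functional. The estimate of $\psi$ is the argument of Brezis and Gallouet \cite{BG} as adapted in \cite{FMN}. The logarithmic Gronwall argument for $\nabla\rho$ follows \cite{HL,FMN}, and the Lagrangian fixed point is in the spirit of \cite{Da}. Apart from the general facts recalled in Section~\ref{S2}, everything we use is proved below.

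Section~\ref{S2} contains the Lagrangian form of the system and a linear estimate. Section~\ref{S3} gives local solutions. In Section~\ref{S4} we bound the density and the Lipschitz norms of $\uu$ and $\HH$, and Section~\ref{S5} completes the proof.

\section{Linear problems}\label{S2}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $(\nabla\ww)_{ij}=\partial_jw_i$ and $\curl\ww=\partial_1w_2-\partial_2w_1$. The divergence of a matrix is taken row by row. Besides the Sobolev and Poincar\'e inequalities, we use the classical estimates
\begin{gather}
\|w\|_4^2\le C\|w\|_2\|w\|_{H^1},\qquad\|w\|_\infty^2\le C\|w\|_2\|w\|_{H^2},\label{lady}\\
\|\nabla^jw\|_{2l/j}\le C\|w\|_\infty^{1-j/l}\|w\|_{H^l}^{j/l}\qquad(0\le j\le l),\label{GN}\\
\|\nabla\ww\|_2^2=\|\Div\ww\|_2^2+\|\curl\ww\|_2^2,\quad\|\nabla\ww\|_4\le C(\|\Div\ww\|_4+\|\curl\ww\|_4).\label{divcurl}
\end{gather}
We also use the logarithmic inequalities of \cite{BG} and \cite{BKM} (see \cite[Section 2]{HL} for the second one on the torus):
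\begin{gather}
\|w\|_\infty^2\le C(1+\|w\|_{H^1}^2)\log(e+\|w\|_{H^2}),\label{BG}\\
\|\nabla\ww\|_\infty\le C(1+\|\Div\ww\|_\infty+\|\curl\ww\|_\infty)\log(e+\|\nabla^2\ww\|_4).\label{BKM}
\end{gather}
Finally, for an integer $s\ge3$, the orientation preserving $H^s$ diffeomorphisms of $\Omega$ form a topological group $\mathcal D^s$, and composition is continuous from $H^k\times\mathcal D^s$ to $H^k$ for $0\le k\le s$ \cite{IKT}. The flow of a vector field in $L^1(0,T;H^s)$ belongs to $C([0,T];\mathcal D^s)$ \cite{BV}.

\subsection{The Lagrangian transformation}

Let $\BB=\nabla_\y\Phi$ and $J=\det\BB$. The continuity equation is equivalent to $\rho\circ\Phi=\rho_0/J$. Hence
\begin{equation}\label{fLag}
v=J/\rho_0,\qquad f\circ\Phi=\alpha g'(v)h(|\psi|^2)/\rho_0.
\end{equation}
Take as unknowns
\[
V=(\BB,\rho_0),\qquad U=(U^1,U^2)=(\uu\circ\Phi,\HH\circ\Phi),\qquad Z=(V,U,\psi),
\]
where $V$ has values in the open set $\cO=\{\det\BB>0\}\times(0,\infty)$. The change of variables turns $\partial_t+\uu\cdot\nabla_\x$ into $\partial_t$, and $\nabla_\x w$ into $(\nabla_\y w)\BB^{-1}$. After dividing \eqref{mom} by $\rho$, the system becomes
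\begin{equation}\label{Lag}
\begin{cases}
V_t=(\nabla U^1,0),\\
U_t-\Div(\mathbb A(V)\nabla U)=\mathbb Q(V)[\nabla V,\nabla U]+\mathbb M(Z)\nabla Z,\\
i\psi_t+\Delta\psi=\mathcal N(Z).
\end{cases}
\end{equation}
Here $\mathbb A,\mathbb Q,\mathbb M,\mathcal N$ are smooth as long as $V\in\cO$. The symmetric tensor $\mathbb A$ is given, with $\rho=\rho_0/J$, by
\[
\mathbb A(V)\nabla U:\nabla U=\frac\mu\rho|\nabla U^1\BB^{-1}|^2+\frac{\mu+\lambda(\rho)}\rho\big(\tr(\nabla U^1\BB^{-1})\big)^2+\nu|\nabla U^2\BB^{-1}|^2.
\]
It is uniformly positive definite on compact subsets of $\cO$. The bilinear map $\mathbb Q(V)$ collects the terms in which a derivative falls on a coefficient of the second order part. The term $\mathbb M(Z)\nabla Z$ collects the pressure, $\nabla f$ and the first order magnetic terms.

Put $X_T^n=C([0,T];H^n)\cap L^2(0,T;H^{n+1})$. By an \emph{$H^n$ solution} of \eqref{Lag} we mean one with $V,\psi\in C([0,T];H^n)$, $U\in X^n_T$ and $V$ valued in $\cO$.

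\begin{lemma}\label{equiv}
For data as in Theorem~\ref{main}, solutions of \eqref{rho}--\eqref{nls} in the class \eqref{class} correspond bijectively to $H^m$ solutions of \eqref{Lag} with $Z(0)=((I,\rho_0),(\uu_0,\HH_0),\psi_0)$. For $2\le n\le m$, the norm $\|(\rho,\uu,\HH)(t)\|_{H^n}$ is bounded in terms of $\|Z(t)\|_{H^n}$ and $1/\min J(t)$.
\end{lemma}

\begin{proof}
A solution in the class \eqref{class} has $\uu,\HH\in X_T^m$ and $\Phi\in C([0,T];\mathcal D^{m+1})$, so it yields an $H^m$ solution of \eqref{Lag}.

Conversely, given an $H^m$ solution, put $\Phi=\y+\int_0^tU^1$. Then $\nabla\Phi=\BB$, so $\Phi(t)$ is a local diffeomorphism of $\Omega$ homotopic to the identity, and therefore a diffeomorphism. Thus $\Phi\in C([0,T];\mathcal D^{m+1})$. Composing $\rho_0/J$ and $U$ with $\Phi^{-1}$ gives the spatial regularity in \eqref{class}, and the equations give the time regularity. The function $\zeta=\Div\HH$ solves $\zeta_t+\Div(\zeta\uu)=\nu\Delta\zeta$ with zero data, so it vanishes.

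The last assertion follows by applying $\nabla(w\circ\Phi^{-1})=((\nabla w)\BB^{-1})\circ\Phi^{-1}$ repeatedly, since $\BB^{-1}\in H^n$ is a multiplier on $H^k$ for $k\le n$.
\end{proof}

\subsection{The linearized parabolic problem}

Consider the equation
\begin{equation}\label{lin}
U_t-\Div(\mathbb A(V)\nabla U)=\Gamma,\qquad\Gamma\in L^2(0,T;H^{n-1}).
\end{equation}

\begin{lemma}\label{parab}
Let $n\ge2$, and let $V\in C([0,T];H^n)$ take values in a compact set $\cK\subset\cO$. With constants depending only on $n$ and $\cK$, and on $\eta>0$ where indicated,
\begin{equation}\label{Qest}
\|\mathbb Q(V)[\nabla V,\nabla U]\|_{H^{n-1}}\le\eta\|U\|_{H^{n+1}}+C_\eta\|V\|_{H^n}\|\nabla U\|_\infty,
\end{equation}
and every solution $U\in X_T^n$ of \eqref{lin} satisfies
\begin{equation}\label{tame}
\frac d{dt}\|U\|_{H^n}^2+c\|U\|_{H^{n+1}}^2\le C\big(\|V\|_{H^n}^2\|\nabla U\|_\infty^2+\|U\|_{H^n}^2+\|\Gamma\|_{H^{n-1}}^2\big).
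\end{equation}
If $V$ does not depend on $t$ and $T\le1$, then \eqref{lin} has a unique solution in $X_T^n$ for each $U(0)\in H^n$, and
\begin{equation}\label{maxreg}
\|U\|_{X_T^n}\le C_0\big(\|U(0)\|_{H^n}+\|\Gamma\|_{L^2(0,T;H^{n-1})}\big),\qquad C_0=C_0(n,\cK,\|V\|_{H^n}).
\end{equation}
\end{lemma}

\begin{proof}
Consider a product $\nabla^{j_1}V\cdots\nabla^{j_k}V\,\nabla^{j_0}\nabla U$ with $k\ge1$, $j_1,\dots,j_k\ge1$ and $l=j_0+\dots+j_k\le n$. By H\"older's inequality and \eqref{GN}, its $L^2$ norm is at most
\[
C\big(\|V\|_{H^n}\|\nabla U\|_\infty\big)^{1-j_0/l}\,\|U\|_{H^{n+1}}^{j_0/l}.
\]
Since $j_0<l$, Young's inequality bounds this by the right side of \eqref{Qest}.

The derivatives of $\mathbb Q(V)[\nabla V,\nabla U]$ of order at most $n-1$ are sums of such products with bounded coefficients. This proves \eqref{Qest}. The same is true of $\nabla^j(\mathbb A(V)\nabla U)-\mathbb A(V)\nabla^j\nabla U$ for $j\le n$. So taking the $H^n$ scalar product of \eqref{lin} with $U$, and using the positivity of $\mathbb A$, gives \eqref{tame}.

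The Fourier--Galerkin approximations of \eqref{lin} also satisfy \eqref{tame}. As $\|\nabla U\|_\infty\le\eta\|U\|_{H^{n+1}}+C_\eta\|U\|_{H^n}$, Gronwall's inequality gives \eqref{maxreg} for them and for their weak limit. The limit has $U_t\in L^2(0,T;H^{n-1})$, so it is continuous in $H^n$. Uniqueness follows from \eqref{tame} in the same way.
\end{proof}

\section{Local solutions}\label{S3}

\begin{proposition}\label{local}
Let $Z_0=(V_0,U_0,\psi_0)\in H^m$, with $V_0$ valued in a compact set $\cK\subset\cO$. Then \eqref{Lag} has a unique $H^m$ solution with $Z(0)=Z_0$ on an interval $[0,T]$, where $T>0$ depends only on $\cK$ and $\|Z_0\|_{H^m}$.
\end{proposition}

\begin{proof}
Let $T\le1$, and let $(U,\psi)$ lie in the closed ball of radius $r$ in $X_T^m\times C([0,T];H^m)$. Put $V=V_0+\int_0^t(\nabla U^1,0)$. The map $U\mapsto V-V_0$ is linear from $X_T^m$ to $C([0,T];H^m)$, with norm at most $C\sqrt T$. In particular $V$ stays in a fixed compact subset of $\cO$ when $r\sqrt T$ is small.

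Define $(\tilde U,\tilde\psi)$, with data $(U_0,\psi_0)$, by
\[
\tilde U_t-\Div(\mathbb A(V_0)\nabla\tilde U)=\Gamma,\qquad i\tilde\psi_t+\Delta\tilde\psi=\mathcal N(Z),
\]
where
\[
\Gamma=\Div\big((\mathbb A(V)-\mathbb A(V_0))\nabla U\big)+\mathbb Q(V)[\nabla V,\nabla U]+\mathbb M(Z)\nabla Z.
\]
The space $H^m$ is an algebra on which smooth functions act in a locally Lipschitz way, and $H^{m-1/2}$ multiplies $H^{m-1}$. By interpolation, $\|U\|_{L^2(0,T;H^{m+1/2})}\le CT^{1/4}\|U\|_{X_T^m}$. Therefore the maps
\[
(U,\psi)\mapsto\Gamma\in L^2(0,T;H^{m-1}),\qquad(U,\psi)\mapsto\mathcal N(Z)\in L^1(0,T;H^m)
\]
are bounded by $C(r)T^{1/4}$ on the ball, and have Lipschitz constants at most $C(r)T^{1/4}$ there.

Now use \eqref{maxreg} and the fact that $e^{it\Delta}$ is unitary on $H^m$. If $r\ge(C_0+1)\|Z_0\|_{H^m}+1$ and $T$ is small, then $(U,\psi)\mapsto(\tilde U,\tilde\psi)$ is a contraction of the ball. Its fixed point is the required solution. Any two solutions lie in one such ball, so they agree for a short time. Repeating this argument gives uniqueness on their common interval.
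\end{proof}

Let $[0,T^*)$ be the maximal interval of existence for the data of Theorem~\ref{main}. If $T^*<\infty$, Proposition~\ref{local} shows that either $V$ leaves every compact subset of $\cO$ or $\|Z(t)\|_{H^m}$ is unbounded.

\section{Low order a priori estimates}\label{S4}

Fix $T<T^*$. Until the end of Subsection~\ref{S42}, constants $C$ depend only on an upper bound for $T$ and on $m_0$, $M_0$, $\|\uu_0\|_{H^1}$, $\|\HH_0\|_{H^1}$, $\|\psi_0\|_{H^2}$. Write $\dot w=D_tw=w_t+\uu\cdot\nabla w$. Since $m\ge3$, the equations give $\dot\uu,\dot\HH\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$ and $\psi_t\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$. This justifies all the computations below.

Set
\[
\delta=\Div\uu,\qquad\omega=\curl\uu,\qquad\kappa=2\mu+\lambda(\rho),
\]
and define the effective viscous flux $F$ and the complex function $W$ by
\[
F=\kappa\delta-P+f-\tfrac12|\HH|^2,\qquad W=F+i\mu\omega.
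\]
With $\Pi=(P-f+\frac12|\HH|^2)I-\HH\otimes\HH$, the momentum equation reads $\rho\dot\uu=\Div\Sigma$, where
\begin{equation}\label{Sigma}
\Sigma=\kappa\delta I+\mu(\nabla\uu-\nabla\uu^\top)-\Pi=FI+\mu(\nabla\uu-\nabla\uu^\top)+\HH\otimes\HH.
\end{equation}
If we identify $\mathbb R^2$ with $\mathbb C$, it becomes
\begin{equation}\label{dbar}
(\partial_1+i\partial_2)W=\rho\dot\uu-\HH\cdot\nabla\HH.
\end{equation}
By \eqref{divcurl} applied to $(F,-\mu\omega)$, the right side of \eqref{dbar} controls $\nabla W$ in $L^2$ and in $L^4$.

We shall work with the quantities
\begin{gather*}
D=1+\int_\Omega\big(\kappa\delta^2+\mu\omega^2+\nu|\nabla\HH|^2\big),\qquad\varphi^2=\int_\Omega\big(\rho|\dot\uu|^2+|\dot\HH|^2\big),\\
E^2=\int_\Omega\big(\mu|\nabla\dot\uu|^2+\nu|\nabla\dot\HH|^2\big),\qquad R=\max\Big\{e,\max_{[0,T]\times\Omega}\rho\Big\},\qquad\Theta=1+R^{\gamma-\beta}.
\end{gather*}
Note that $\|\nabla\uu\|_2^2\le CD$ and that
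\begin{equation}\label{Theta}
1+P\le C\Theta\kappa.
\end{equation}

\subsection{Energy estimates}

\begin{lemma}\label{energy}
On $[0,T]$,
\begin{gather}
\int_\Omega\big(\rho|\uu|^2+P+|\HH|^2\big)+\int_0^TD\,dt\le C,\label{en}\\
\|\psi\|_{H^2}\le C,\qquad|f|\le C,\qquad\|\dot f\|_2^2\le CD,\label{psif}\\
\|\HH\|_\infty^2+\|\HH\|_{H^2}\le C(\varphi+D),\quad\|\HH\|_4^4\le CD,\quad\|\nabla\HH\|_4^2\le CD^{1/2}(\varphi+D).\label{Hest}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{gh} and \eqref{fLag}, $|f|\le C$. Testing \eqref{mom} with $\uu$ and \eqref{mag} with $\HH$ gives
\[
\frac d{dt}\int_\Omega\Big(\frac{\rho|\uu|^2}2+\frac P{\gamma-1}+\frac{|\HH|^2}2\Big)+D-1=-\int_\Omega f\delta\le\frac D2+C,
\]
and \eqref{en} follows.

Next, $v_t=v\,(\delta\circ\Phi)$. Where $v\in\operatorname{supp}g'$, both $v$ and $J=\rho_0v$ lie between positive constants. Hence $\|\partial_tg(v)\|_2^2\le CD$. Testing \eqref{nls} with $\bar\psi_t$ and taking real parts,
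\[
\frac d{dt}\int_\Omega\Big(|\nabla\psi|^2+\tfrac12|\psi|^4+\alpha g(v)h(|\psi|^2)\Big)d\y=\alpha\int_\Omega h(|\psi|^2)\,\partial_tg(v)\,d\y\le CD.
\]
So $\|\psi\|_{H^1}\le C$, and \eqref{nls} gives $\|\psi\|_{H^2}\le C(1+\|\psi_t\|_2)$ and $\|\psi_t(0)\|_2\le C$. Now differentiate \eqref{nls} in $t$, test with $\bar\psi_t$ and take imaginary parts. By \eqref{BG}, the function $z=e+\|\psi_t\|_2^2$ satisfies
\[
z'\le C(1+\|\psi\|_\infty^2)z+CD^{1/2}z^{1/2}\le CD\,z\log z.
\]
Thus $z\le C$, which bounds $\|\psi\|_{H^2}$. Differentiating \eqref{fLag} in $t$ shows that $|\dot f\circ\Phi|\le C(|\delta\circ\Phi|+|\psi_t|)$, and that $\dot f\circ\Phi$ vanishes unless $J\le C$. This completes \eqref{psif}.

Finally, \eqref{mag}, \eqref{lady} and $\|\HH\|_2\le C$ give
\[
\|\HH\|_{H^2}\le C(1+\varphi+\|\HH\|_\infty D^{1/2})\le C(1+\varphi+\|\HH\|_{H^2}^{1/2}D^{1/2}).
\]
Hence $\|\HH\|_{H^2}\le C(\varphi+D)$, and the rest of \eqref{Hest} follows from \eqref{lady}.
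\end{proof}

\begin{lemma}\label{first}
There is an absolutely continuous function $A\ge1$ on $[0,T]$ such that $C^{-1}(D+\Theta)\le A\le C(D+\Theta)$ and
\begin{equation}\label{hoff1}
A'+\varphi^2\le C\int_\Omega|W||\nabla\uu|^2+CDA.
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\kappa\delta^2+\mu\omega^2-2\Pi:\nabla\uu$. By \eqref{Theta} and \eqref{en},
\[
\int_\Omega\frac{1+P^2}\kappa\le C\Theta,\qquad\|\HH\|_4^4\le C(1+\|\nabla\HH\|_2^2).
\]
Consequently
\[
2\Big|\int_\Omega\Pi:\nabla\uu\Big|\le\frac12\int_\Omega(\kappa\delta^2+\mu\omega^2)+C(\Theta+\|\nabla\HH\|_2^2).
\]
So for a sufficiently large constant $C_1\ge\nu$, the function
\[
A=\int_\Omega L+C_1\big(\Theta+\|\nabla\HH\|_2^2\big)
\]
has the stated size.

The derivative of $L$ with respect to $\nabla\uu$ is $2\Sigma$. Moreover $D_t\nabla\uu=\nabla\dot\uu-(\nabla\uu)^2$ and $\int\Sigma:\nabla\dot\uu=-\int\rho|\dot\uu|^2$. Therefore
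\[
\frac d{dt}\int_\Omega L+2\int_\Omega\rho|\dot\uu|^2=\int_\Omega\big(L\delta+\dot\kappa\delta^2-2\Sigma:(\nabla\uu)^2-2\dot\Pi:\nabla\uu\big).
\]
We have $\dot P=-\gamma P\delta$ and $|\dot\kappa|\le\beta\kappa|\delta|$. Also $\kappa|\delta|\le|W|+P+|\HH|^2+C$ and, by \eqref{Sigma}, $|\Sigma|\le C(|W|+|\HH|^2)$. Since $P-f$ multiplies the identity matrix in $\Pi$, the integrand on the right is at most
\[
C\Big((|W|+|\HH|^2)|\nabla\uu|^2+|\HH||\dot\HH||\nabla\uu|+(1+P)\delta^2+|\dot f||\delta|\Big).
\]
By \eqref{Theta} and \eqref{psif}, the last two terms integrate to at most $C\Theta D$.

Testing \eqref{mag} with $2\dot\HH$ gives
\[
\nu\frac d{dt}\|\nabla\HH\|_2^2+2\|\dot\HH\|_2^2\le C\int_\Omega\big(|\nabla\uu||\nabla\HH|^2+|\HH||\dot\HH||\nabla\uu|\big).
\]
By \eqref{Hest}, the magnetic terms in these two inequalities integrate to at most
\[
CD(\varphi+D)+CD^{1/2}(\varphi+D)^{1/2}\varphi\le\eta\varphi^2+C_\eta D^2.
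\]
Add $C_1/\nu$ times the second inequality to the first and take $\eta$ small. This gives \eqref{hoff1}.
\end{proof}

In the next lemma powers of $R$ do not matter. We write $X\preceq Y$ if $X\le CR^KY$ for some $K$ depending only on $\beta$ and $\gamma$. For instance $\int_0^TA\,dt\preceq1$ and $A(0)\preceq1$.

\begin{lemma}\label{second}
Let $S=(\varphi^2+A^2)^{1/2}$. Then
\begin{gather}
\|\nabla\uu\|_4^4\preceq S^3,\qquad(S^2)'+E^2\preceq S^3,\label{hoff2}\\
\int_0^T\big(S+\|W\|_2^2+E^{2/3}\big)\,dt\preceq1.\label{crude}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1.} Note that $1\le A\le S$ and $\varphi+D\le CS$. By \eqref{Hest} and \eqref{dbar},
\[
\|W\|_2^2\preceq A,\qquad\|\nabla W\|_2\le C\big(\sqrt R\,\varphi+\|\HH\|_\infty\|\nabla\HH\|_2\big)\preceq S,\qquad\|\HH\|_8^8\le CAS^2.
\]
Since $|\delta|+|\omega|\le C(|W|+|\HH|^2+R^\gamma)$, inequalities \eqref{lady} and \eqref{divcurl} yield
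\[
\|W\|_4^4+\|\nabla\uu\|_4^4\preceq AS^2.
\]
This proves the first claim. It also shows that the right side of \eqref{hoff1} is $\preceq AS\le A\varphi+A^2$. Hence
\begin{equation}\label{hoff1crude}
2A'+\varphi^2\preceq A^2.
\end{equation}
Divide by $A$ and integrate. With $A_*=\max_{[0,T]}A$, and since $S\le\varphi^2/A+2A$, we get
\begin{equation}\label{logA}
\log A_*\preceq1,\qquad\int_0^TS\,dt\preceq1.
\end{equation}

\emph{Step 2.} For any matrix field $\Xi$,
\begin{equation}\label{commute}
(D_t+\delta)\Div\Xi=\Div\big(\dot\Xi+\delta\Xi-\Xi\nabla\uu^\top\big).
\end{equation}
Applying $D_t+\delta$ to $\rho\dot\uu=\Div\Sigma$, we obtain
\[
\rho D_t\dot\uu=\Div\big(\kappa(\Div\dot\uu)I+\mu(\nabla\dot\uu-\nabla\dot\uu^\top)+\mathcal R\big),
\]
where
\[
|\mathcal R|\le C\big(R^\beta|\nabla\uu|^2+(R^\gamma+|\HH|^2)|\nabla\uu|+|\dot f|+|\HH||\dot\HH|\big).
\]
By Step 1, \eqref{psif} and \eqref{Hest}, $\|\mathcal R\|_2^2\preceq S^3$. Testing with $2\dot\uu$ and using \eqref{divcurl},
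\[
\frac d{dt}\int_\Omega\rho|\dot\uu|^2+2\mu\|\nabla\dot\uu\|_2^2\le2\|\mathcal R\|_2\|\nabla\dot\uu\|_2.
\]
Apply $D_t+\delta$ to \eqref{mag} as well, use \eqref{commute} with $\Xi=\nabla\HH$, and test with $2\dot\HH$:
\begin{multline*}
\frac d{dt}\|\dot\HH\|_2^2+2\nu\|\nabla\dot\HH\|_2^2\\
\le C\int_\Omega\Big(|\nabla\uu||\nabla\HH||\nabla\dot\HH|+|\nabla\uu||\dot\HH|^2+|\HH||\dot\HH|\big(|\nabla\dot\uu|+|\nabla\uu|^2\big)\Big).
\end{multline*}
Each of $\|\nabla\uu\|_4^2$, $\|\nabla\HH\|_4^2$ and $\|\HH\|_\infty\|\dot\HH\|_2$ is $\preceq S^{3/2}$. By \eqref{lady},
\[
\int_\Omega|\nabla\uu||\dot\HH|^2\le CD^{1/2}\varphi(\varphi+E)\le C(S^{3/2}E+S^3).
\]
Thus $(\varphi^2)'+2E^2\preceq S^{3/2}E+S^3$, and so $(\varphi^2)'+E^2\preceq S^3$. By \eqref{hoff1crude} we also have $(A^2)'\preceq A^3$. This proves \eqref{hoff2}.

\emph{Step 3.} The constants must not depend on $S(0)$, so we put $\cY=2A+tS^2$. By \eqref{hoff1crude} and \eqref{hoff2},
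\[
\cY'+tE^2=(2A'+\varphi^2)+A^2+t\big((S^2)'+E^2\big)\preceq A^2+tS^3\le S\cY.
\]
Dividing by $\cY$ and using \eqref{logA}, we find $\int_0^TtE^2\cY^{-1}dt\preceq1$. Young's inequality gives
\[
E^{2/3}\le\frac{tE^2}\cY+\Big(\frac\cY t\Big)^{1/2}\le\frac{tE^2}\cY+S+2\Big(\frac At\Big)^{1/2}.
\]
Finally $(A/t)^{1/2}\le A+\min\{1/t,(A_*/t)^{1/2}\}$. The integral of this minimum over $(0,T)$ is at most $2+\log(1+TA_*)\preceq1$. Together with $\|W\|_2^2\preceq A$, this proves \eqref{crude}.
\end{proof}

\subsection{Uniform bounds for the density}\label{S42}

The following lemma does not involve the evolution. Its constant is absolute, and $B_r$ denotes the disc of radius $r$ centred at $\x$.

\begin{lemma}\label{pompeiu}
Let $0\le\rho\le R$, $\ww\in H^1$, $\qq\in L^4$ and $W\in W^{1,4}$ satisfy $(\partial_1+i\partial_2)W=\rho\ww+\qq$ on $\Omega$. Then for every $\x\in\Omega$ and $0<s\le r\le1/2$,
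\[
|W(\x)|\le\frac1{\pi r^2}\int_{B_r}|W|+C\Big(\sqrt{R\log(er/s)}\,\|\sqrt\rho\,\ww\|_2+Rs\|\nabla\ww\|_2+\|\qq\|_{4/3}^{1/2}\|\qq\|_4^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Write the Cauchy--Pompeiu formula on the discs $B_{r'}$, and average over $0<r'<r$ with weight $2r'/r^2$. This gives
\[
|W(\x)|\le\frac1{\pi r^2}\int_{B_r}|W|+\frac1{2\pi}\int_{B_r}\frac{\rho|\ww|+|\qq|}{|\z-\x|}\,d\z.
\]
For any function $p$ on a disc $B$ centred at $\x$,
\begin{equation}\label{riesz}
\int_B\frac{|p|}{|\z-\x|}\,d\z\le C\|p\|_{L^{4/3}(B)}^{1/2}\|p\|_{L^4(B)}^{1/2}.
\end{equation}
Indeed, splitting at $|\z-\x|=\varepsilon$ bounds the integral by $C(\varepsilon^{1/2}\|p\|_4+\varepsilon^{-1/2}\|p\|_{4/3})$, and we optimize in $\varepsilon$. This disposes of $\qq$.

By the Cauchy--Schwarz inequality, the integral of $\rho|\ww|/|\z-\x|$ over $B_r\setminus B_s$ is at most $\sqrt{2\pi R\log(r/s)}\,\|\sqrt\rho\,\ww\|_2$.

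On $B_s$, let $\bar\ww$ be the mean of $\ww$ and let $\mathfrak m=\int_{B_s}\rho$. For $l=\frac43,2,4$ we have
\[
\|\ww-\bar\ww\|_{L^l(B_s)}\le Cs^{2/l}\|\nabla\ww\|_2,\qquad\|\rho\|_{L^l(B_s)}\le R^{1-1/l}\mathfrak m^{1/l}.
\]
Applying \eqref{riesz} to $\rho|\ww-\bar\ww|$ and to $\rho|\bar\ww|$ therefore gives
\[
\int_{B_s}\frac{\rho|\ww|}{|\z-\x|}\,d\z\le CRs\|\nabla\ww\|_2+C\sqrt{R\mathfrak m}\,|\bar\ww|.
\]
It remains to observe that
\[
\sqrt{\mathfrak m}\,|\bar\ww|=\|\sqrt\rho\,\bar\ww\|_{L^2(B_s)}\le\|\sqrt\rho\,\ww\|_2+C\sqrt R\,s\|\nabla\ww\|_2.\qedhere
\]
\end{proof}

\begin{proposition}\label{density}
We have $C^{-1}\le\rho\le C$ on $[0,T]\times\Omega$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $k=1+\|W\|_2^2+E^{2/3}$. By \eqref{crude} we can fix $K\ge0$ with $\int_0^Tk\,dt\le CR^K$. Apply Lemma~\ref{pompeiu} to \eqref{dbar}, with $\ww=\dot\uu$, $\qq=-\HH\cdot\nabla\HH$ and
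\[
r=\min\{\tfrac12,R^Kk^{-1/2}\},\qquad s=\tfrac12R^{-K-1}k^{-1/2}.
\]
Then $\log(er/s)\le C\log R$ and $Rs\|\nabla\dot\uu\|_2\le CR^{-K}k$. If $r<\frac12$, the mean of $|W|$ over $B_r$ is at most $\|W\|_2/r\le R^{-K}k$. If $r=\frac12$, it is at most $C\|W\|_1\le CR^{\beta/2}D$, by \eqref{en}. Also, by \eqref{Hest},
\[
\|\qq\|_{4/3}\|\qq\|_4\le\|\HH\|_2\|\HH\|_\infty\|\nabla\HH\|_4^2\le C(\varphi+D)^2.
\]
With $k_1=C(R^{-K}k+R^{\beta/2}D)$ we conclude that
\begin{equation}\label{key}
\|W\|_\infty\le C\sqrt{R\log R}\;\varphi+k_1,\qquad\int_0^Tk_1\,dt\le CR^{\beta/2}.
\end{equation}

\emph{Step 2.} Insert \eqref{key} into \eqref{hoff1} and use $D\le CA$:
\[
\frac{A'}A+\frac{\varphi^2}A\le C\|W\|_\infty\frac DA+CD\le\frac{\varphi^2}{2A}+C(R\log R)D+Ck_1.
\]
Since $A\ge1$ and $\log A(0)\le C\log R$, it follows that
\[
\int_0^T\frac{\varphi^2}A\,dt\le C\big(R\log R+R^{\beta/2}\big).
\]
Using \eqref{key} a second time, $\|W\|_\infty\le\varphi^2/A+C(R\log R)(D+1+R^{\gamma-\beta})+k_1$. Hence, for $0\le t_1<t_2\le T$,
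\begin{equation}\label{fluxint}
\int_{t_1}^{t_2}\|W\|_\infty\,dt\le C\epsilon(R)\big(R^\beta+(t_2-t_1)R^\gamma\big),
\end{equation}
where $\epsilon(R)=R^{1-\beta}\log R+R^{-\beta/2}$.

\emph{Step 3.} By \eqref{rho}, the function $\theta(\rho)=2\mu\log\rho+\frac b\beta\rho^\beta$ satisfies $D_t\theta(\rho)=-\kappa\delta$, that is,
\begin{equation}\label{theta}
D_t\theta(\rho)+P=-F+f-\tfrac12|\HH|^2.
\end{equation}
Suppose that $R>\max\{e,2M_0\}$. Take a particle path on which $\rho=R$ at some time $t_2$, and let $t_1$ be the last earlier time at which $\rho=R/2$ on this path. Integrate \eqref{theta} along the path from $t_1$ to $t_2$. As $|f|\le C$ and $\epsilon(R)R^\beta\ge1$, estimate \eqref{fluxint} gives
\[
\frac b\beta(1-2^{-\beta})R^\beta+a2^{-\gamma}(t_2-t_1)R^\gamma\le C\epsilon(R)\big(R^\beta+(t_2-t_1)R^\gamma\big).
\]
Thus $\epsilon(R)\ge C^{-1}$. Since $\beta>1$, we have $\epsilon(R)\to0$ as $R\to\infty$, and so $R\le C$.

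Now \eqref{fluxint}, \eqref{Hest} and \eqref{crude} give $\int_0^T(\|F\|_\infty+\|\HH\|_\infty^2)\,dt\le C$. By \eqref{theta}, $\theta(\rho)\ge-C$, which is the lower bound.
\end{proof}

\subsection{Lipschitz estimates}

From now on $C$ may also depend on the $H^2$ norms of all the data.

\begin{lemma}\label{lip}
On $[0,T]\times\Omega$ we have $|Z|\le C$ and $J\ge C^{-1}$. Moreover $\int_0^T\|\nabla_\y U\|_\infty^2\,dt\le C$.
\end{lemma}

\begin{proof}
The equations give $S(0)\le C$. Since $R\le C$, Lemma~\ref{second} and Gronwall's inequality yield $S\le C$ and $\int_0^TE^2\,dt\le C$. Hence $\|\nabla\uu\|_4+\|\HH\|_{H^2}\le C$. As $\rho\ge C^{-1}$, we also have $\|\uu\|_2\le C$ and $\|\dot\uu\|_4+\|\dot\HH\|_4\le C(1+E)$. In particular $U$ is bounded, and so is $\psi$ by \eqref{psif}. From \eqref{dbar} and \eqref{mag},
\[
\|W\|_\infty+\|\nabla W\|_4+\|\nabla\HH\|_\infty\le C(1+E),
\]
and therefore $\|\delta\|_\infty+\|\omega\|_\infty\le C(1+E)$.

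Put $\tilde\rho=\rho\circ\Phi$, $\tilde\delta=\delta\circ\Phi$ and $\ell(t)=e+\max_{\tau\le t}\|\BB(\tau)\|_\infty$. The Jacobian $J=\rho_0/\tilde\rho$ lies between positive constants. So $L^4$ norms in the two coordinate systems are comparable, and $|\BB^{-1}|=|\BB|/J\le C\ell$. By \eqref{fLag},
\[
\kappa(\tilde\rho)\,\tilde\delta=\big(F+\tfrac12|\HH|^2\big)\circ\Phi+P(\tilde\rho)-\alpha g'(1/\tilde\rho)h(|\psi|^2)/\rho_0.
\]
Since $\|\nabla\psi\|_4+\|\nabla\rho_0\|_4\le C$, differentiating in $\y$ gives
\[
\|\nabla_\y\tilde\delta\|_4\le C(1+E)\big(\ell+\|\nabla_\y\tilde\rho\|_4\big).
\]
Now $\partial_t\log\tilde\rho=-\tilde\delta$ and $\ell$ is nondecreasing, so Gronwall's inequality yields $\|\nabla_\y\tilde\rho\|_4\le C\ell$. Returning to the variable $\x$ and using \eqref{divcurl}, we get $\|\nabla^2\uu\|_4\le C(1+E)\ell^2$. Inequality \eqref{BKM}, applied to $\uu/(1+E)$, then gives
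\[
\|\nabla\uu\|_\infty\le C(1+E)\log\ell.
\]
Finally $\BB_t=(\nabla\uu\circ\Phi)\BB$, so
\[
\log\ell(t)\le C+C\int_0^t(1+E)\log\ell\,d\tau.
\]
Hence $\ell\le C$ and $\|\nabla_\y U\|_\infty\le C(1+E)$, which proves the lemma.
\end{proof}

\section{High order estimates and conclusion}\label{S5}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T<T^*$ and $n\in\{2,m\}$. By Lemma~\ref{lip}, $Z$ is bounded on $[0,T]\times\Omega$ and $V$ stays in a compact subset of $\cO$. The bound and the compact set depend only on an upper bound for $T$, on $m_0$, $M_0$ and on the $H^2$ norms of the data. The chain rule and \eqref{GN} then give
\[
\|\mathbb M(Z)\nabla Z\|_{H^{n-1}}+\|\mathcal N(Z)\|_{H^n}\le C(1+\|Z\|_{H^n}).
\]
The first and third equations of \eqref{Lag} imply
\[
\frac d{dt}\big(\|V\|_{H^n}^2+\|\psi\|_{H^n}^2\big)\le C\|V\|_{H^n}\|U\|_{H^{n+1}}+2\|\psi\|_{H^n}\|\mathcal N(Z)\|_{H^n}.
\]
Add to this the estimate \eqref{tame} for the second equation, and use \eqref{Qest} with $\eta$ small. The result is
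\[
\frac d{dt}\|Z\|_{H^n}^2+\frac c2\|U\|_{H^{n+1}}^2\le C\big(1+\|\nabla U\|_\infty^2\big)\big(1+\|Z\|_{H^n}^2\big).
\]
By Lemma~\ref{lip} and Gronwall's inequality, $\sup_{[0,T]}\|Z\|_{H^n}$ is bounded in terms of an upper bound for $T$, of $m_0$, $M_0$ and of the $H^n$ norms of the data.

Taking $n=m$ excludes both alternatives stated at the end of Section~\ref{S3}, so $T^*=\infty$. Lemma~\ref{equiv} and Proposition~\ref{local} now give existence and uniqueness in the class \eqref{class}, and Lemma~\ref{equiv} turns the bounds on $Z$ into \eqref{sob}. Estimate \eqref{novac}, with the stated dependence of $M$, is Proposition~\ref{density}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} J.~T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{Be} D.~J. Benney, \emph{A general theory for interactions between short and long waves}, Stud. Appl. Math. \textbf{56} (1977), 81--94.

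\bibitem{BG} H. Brezis and T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{BV} M. Bruveris and F.-X. Vialard, \emph{On completeness of groups of diffeomorphisms}, J. Eur. Math. Soc. \textbf{19} (2017), 1507--1544.

\bibitem{Da} R. Danchin, \emph{A Lagrangian approach for the compressible Navier--Stokes equations}, Ann. Inst. Fourier \textbf{64} (2014), 753--791.

\bibitem{DF} J.-P. Dias and H. Frid, \emph{Short wave--long wave interactions for compressible Navier--Stokes equations}, SIAM J. Math. Anal. \textbf{43} (2011), 764--787.

\bibitem{FHL} J. Fan, X. Huang and M. Lei, \emph{Global strong solvability of the two-dimensional compressible Navier--Stokes equations for large initial data}, arXiv:2611.29893.

\bibitem{FJLL} X. Fan, S. Jiang, J. Li and B. L\"u, \emph{Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity}, arXiv:2611.20577.

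\bibitem{FJLL2} X. Fan, S. Jiang, J. Li and B. L\"u, \emph{Global dynamics of large smooth solutions to the two-dimensional compressible Navier--Stokes system with Navier-slip boundary conditions}, arXiv:2611.20264.

\bibitem{FGT} C. Foias, C. Guillop\'e and R. Temam, \emph{New a priori estimates for Navier--Stokes equations in dimension 3}, Comm. Partial Differential Equations \textbf{6} (1981), 329--359.

\bibitem{FJP} H. Frid, J. Jia and R. Pan, \emph{Global smooth solutions in $\mathbb R^3$ to short wave--long wave interactions in magnetohydrodynamics}, J. Differential Equations \textbf{262} (2017), 4129--4173.

\bibitem{FMN} H. Frid, D.~R. Marroquin and J.~F.~C. Nariyoshi, \emph{Global smooth solutions with large data for a system modeling aurora type phenomena in the 2-torus}, arXiv:1905.13270.

\bibitem{FPZ} H. Frid, R. Pan and W. Zhang, \emph{Global smooth solutions in $\mathbb R^3$ to short wave--long wave interactions systems for viscous compressible fluids}, SIAM J. Math. Anal. \textbf{46} (2014), 1946--1968.

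\bibitem{H} D. Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations \textbf{120} (1995), 215--254.

\bibitem{HL} X. Huang and J. Li, \emph{Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data}, J. Math. Pures Appl. \textbf{106} (2016), 123--154; arXiv:1205.5342.

\bibitem{IKT} H. Inci, T. Kappeler and P. Topalov, \emph{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. \textbf{226} (2013), no.~1062.

\bibitem{JWX} Q. Jiu, Y. Wang and Z. Xin, \emph{Global well-posedness of 2D compressible Navier--Stokes equations with large data and vacuum}, J. Math. Fluid Mech. \textbf{16} (2014), 483--521.

\bibitem{LLY} Q. Li, Z. Liang and Z. Ye, \emph{Global large-data strong solutions to the 2D barotropic compressible Navier--Stokes equations with linear bulk viscosity}, arXiv:2611.29247.

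\bibitem{LLS} Y. Li, P. Lu and Z. Shang, \emph{Global solutions to the two-dimensional compressible MHD equations with density-dependent bulk viscosity}, arXiv:2610.05312.

\bibitem{Mei} Y. Mei, \emph{Global classical solutions to the 2D compressible MHD equations with large data and vacuum}, J. Differential Equations \textbf{258} (2015), 3304--3359, and its corrigendum; arXiv:1409.5665.

\bibitem{P} M. Perepelitsa, \emph{On the global existence of weak solutions for the Navier--Stokes equations of compressible fluid flows}, SIAM J. Math. Anal. \textbf{38} (2006), 1126--1153.

\bibitem{VK} V.~A. Va\u\i gant and A.~V. Kazhikhov, \emph{On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid}, Siberian Math. J. \textbf{36} (1995), 1108--1141.

\end{thebibliography}

\end{document}
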